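\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\E}{{\cal E}}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\sect}[1]{\bigskip\noindent{\bf #1}\par\medskip}

\begin{document}
\title{\normalsize $C_k$-MOVES ON SPATIAL GRAPHS, VASSILIEV INVARIANTS\\ AND 3-CONNECTIVITY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\begin{quote}
\begin{center}{\sc Abstract}\end{center}
By a theorem of Goussarov and Habiro, the Vassiliev invariants of order $\leq k-1$ classify knots up to $C_k$-equivalence. We determine the connected graphs to which this theorem extends, up to finite ambiguity. If the graph is the $\theta$-curve or is 3-connected, then for every $k$ the rational Vassiliev invariants of order $\leq k-1$ determine the $C_k$-equivalence class of a spatial embedding up to finitely many possibilities. Their number depends only on $k$ and the first Betti number, and it is one for $k\leq 5$. Exact classification by invariants with arbitrary coefficients is equivalent, for each such graph, to the Goussarov--Habiro conjecture for string links. Every other connected graph with all valences at least three has, for each $k\geq 6$, infinitely many $C_k$-inequivalent embeddings on which all Vassiliev invariants of order $\leq 2k-4$ agree.
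\end{quote}}

\sect{1. $C_k$-moves and Vassiliev invariants of spatial graphs}

We work in the piecewise linear category. Throughout, $G$ is a finite connected graph with labeled vertices and edges, and $g$ is its first Betti number. Loops and multiple edges are allowed. We assume that every vertex has valence at least three. Pendant edges and vertices of valence two play no role in our problem, so this leaves out only trees and the circle. A {\it spatial graph} is an embedding $G\to S^3$, considered up to ambient isotopy. No rigidity is imposed at the vertices.

A {\it $C_k$-move} is surgery along a simple tree clasper with $k+1$ leaves \cite{H}. A $C_1$-move is a crossing change, and {\it $C_k$-equivalence} is generated by $C_k$-moves and ambient isotopy. An invariant with values in an abelian group is a {\it Vassiliev invariant of order} $\leq m$ if its alternating sum over the subsets of any $m+1$ crossing changes in disjoint balls is zero \cite{St}.

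Invariants of order $\leq k-1$ are constant on $C_k$-equivalence classes. Goussarov \cite{G} and Habiro \cite{H} proved that for knots they separate these classes, and it is natural to ask for which graphs this remains true. It holds for all graphs when $k=2$ \cite{MT}, and for planar graphs without disjoint cycles when $k=3$ \cite{TY1}. It fails for links \cite{H}, \cite{TY2}. Yasuhara \cite{Y} proved it for $k\leq 4$ for the {\it $\theta$-curve}, the graph with two vertices joined by three edges. His argument requires the group of $C_k$-equivalence classes to be abelian, and he showed that this group is nonabelian for $k\geq 12$. Results for general graphs and all $k$ have used other kinds of invariants, defined only on a single class of a coarser equivalence relation \cite{TY2}.

Our answer is stated in terms of string links. The $C_k$-equivalence classes of $g$-string links form a finitely generated nilpotent group $\Gamma_k(g)$ \cite[Theorem 5.4]{H}. Let $T_k(g)$ be its torsion subgroup, which is finite. We use the following result of Massuyeau.

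\begin{quote}
(M) Two $g$-string links $\sigma,\sigma'$ have the same $\Q$-valued Vassiliev invariants of order $\leq k-1$ if and only if $\sigma^{-1}\sigma'\in T_k(g)$.
\end{quote}

\noindent
The paper \cite{Ma} is written for homology cylinders. As noted there, the proof applies to string links, its topological input being \cite[Theorem 5.4 and Proposition 6.10]{H}.

Let $D_k(g)\subset T_k(g)$ consist of the classes on which every Vassiliev invariant of order $\leq k-1$, with values in any abelian group, takes the same value as on the trivial string link. Stacking with a fixed string link does not raise the order of an invariant. Hence $D_k(g)$ is a subgroup, and $\sigma,\sigma'$ share all these invariants if and only if $\sigma^{-1}\sigma'\in D_k(g)$. The {\it Goussarov--Habiro conjecture} asserts that $D_k(g)$ is trivial. Meilhan and Yasuhara \cite{MY} showed that even $T_k(g)$ is trivial for $k\leq 5$.

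A graph is {\it 3-connected} if it is simple, has at least four vertices, and stays connected after the removal of any two vertices.

\hd{Theorem 1.1.} {\em Let $G$ be the $\theta$-curve or a 3-connected graph, let $f$ be a spatial embedding of $G$, and let $k\geq 2$.

{\rm (1)} The embeddings of $G$ with the same $\Q$-valued Vassiliev invariants of order $\leq k-1$ as $f$ form exactly $|T_k(g)|$ classes under $C_k$-equivalence.

{\rm (2)} The embeddings of $G$ with the same Vassiliev invariants of order $\leq k-1$ as $f$, with values in every abelian group, form exactly $|D_k(g)|$ classes.}

\medskip
For every other graph the classification fails, even if the order of the invariants is nearly doubled. A {\it cut point} is a point whose removal disconnects the topological space $G$.

\hd{Theorem 1.2.} {\em Suppose that $G$ is neither the $\theta$-curve nor 3-connected. Let $k\geq 6$, or let $k\geq 4$ if $G$ has no cut point. Then there are spatial embeddings $f_0,f_1,f_2,\dots$ of $G$, no two of them $C_k$-equivalent, on which every Vassiliev invariant of order $\leq 2k-4$ with values in any abelian group is constant.}

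\medskip
The next two statements follow at once from these theorems and \cite{MY}.

\hd{Corollary 1.3.} {\em For each $k\geq 6$ the following conditions on $G$ are equivalent.

{\rm (1)} $G$ is the $\theta$-curve or is 3-connected.

{\rm (2)} The $\Q$-valued Vassiliev invariants of order $\leq k-1$ determine the $C_k$-equivalence class of every embedding of $G$ up to finitely many possibilities.

{\rm (3)} The Vassiliev invariants of order $\leq 2k-4$, with arbitrary coefficients, determine it up to finitely many possibilities. $\Box$}

\hd{Corollary 1.4.} {\em Let $G$ be the $\theta$-curve or a 3-connected graph.

{\rm (1)} For $k\leq 5$, two embeddings of $G$ are $C_k$-equivalent if and only if they have the same $\Q$-valued Vassiliev invariants of order $\leq k-1$.

{\rm (2)} For any $k$, the Vassiliev invariants of order $\leq k-1$ classify the embeddings of $G$ up to $C_k$-equivalence if and only if they classify $g$-string links up to $C_k$-equivalence. $\Box$}

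\hd{Remarks.} (1) Theorem 1.1 applies to the complete graphs $K_n$ $(n\geq 4)$, to $K_{3,3}$ and to the Petersen graph. It needs no commutativity.

(2) The graph $\theta_4$ with two vertices joined by four edges is planar and has no disjoint cycles. By Theorem 1.2, the result of \cite{TY1} quoted above does not extend to any $k\geq 4$.

(3) The proof of Theorem 1.1 chooses a preferred thickening of each spatial graph, up to $C_k$-equivalence. For trivalent graphs this amounts to normalizing linking numbers, the idea behind the disk/band surfaces of \cite{KSWZ} and \cite{SSY}. At vertices of higher valence, Milnor invariants of every length are needed. The description of a closed object as a string link modulo a group action goes back to Habegger and Lin \cite{HL}. Lemma 2.3 is a form of the relation between pure braids and Johnson homomorphisms found by Oda and Levine \cite{Le}. The bilinear case of Lemma 3.1 is close to the computation of the first homology of graph braid groups in \cite{KP}.

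\medskip
We do not prove the Goussarov--Habiro conjecture. For $k\geq 6$, exact classification in Theorem 1.1 depends on it, while the finiteness assertion and Theorem 1.2 are unconditional. Our results also leave the following question.

\hd{Problem.} Let $G$ be as in Theorem 1.2. Do the $\Q$-valued Vassiliev invariants of some order, depending on $k$, determine $C_k$-equivalence classes up to finitely many possibilities?

\sect{2. Thickened spatial graphs and string links}

Let $N$ be an oriented handlebody with core $G$, built from a ball $B_v$ for each vertex $v$ and a 1-handle for each edge. Let $\E=\E(G)$ be the set of ambient isotopy classes of orientation preserving embeddings $X:N\to S^3$.

Let $S_v$ be the sphere $\partial B_v$ with the open attaching disks removed. It has a boundary circle $\partial_e$ for each end $e$ of an edge at $v$. Let $P_v$ be its mapping class group, with the boundary fixed pointwise. If $v$ has valence $n+1$, then $P_v$ is the framed pure braid group on $n$ strands. We extend its elements to $N$ by the identity on the handles and the other balls, and by coning on $B_v$. The two boundary twists that belong to one edge are central in $\prod_vP_v$ and give isotopic homeomorphisms of $N$. Let $P=P(G)$ be the quotient of $\prod_v P_v$ in which they are identified, for every edge. It acts on $\E$ by $Xh=X\circ h$. We write $\gamma_dP$ for its lower central series, with $\gamma_1P=P$.

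Choose a spanning tree of $G$. Its balls and handles form a ball $B\subset N$, and the exterior of $X(B)$ is a ball containing the other $g$ handles. Fix an identification of $\partial B$ with $\partial(D^2\times[0,1])$ that puts the feet of these handles at the endpoints of the trivial string link. This identifies $\E$ with the set of framed $g$-string links, that is, with the set of pairs of a string link and a vector of $g$ framing numbers. We write $X*\sigma$ for the result of stacking a string link $\sigma$ on $X$, keeping the framing numbers.

For $k\geq 2$, let $\sim_k$ be the equivalence relation on $\E$ generated by surgery along tree claspers with $k+1$ disk-leaves, which meet $X(N)$ only in the interiors of these disks. The definition refers only to the image $X(N)$, so $P$ preserves $\sim_k$.

\hd{Lemma 2.1.} {\em Let $k\geq 2$.

{\rm (1)} The restriction $X\mapsto X|_G$ identifies $\E/P$ with the set of spatial embeddings of $G$.

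{\rm (2)} $X\sim_kX'$ if and only if the framing numbers agree and the string links are $C_k$-equivalent.

{\rm (3)} $X|_G$ and $X'|_G$ are $C_k$-equivalent if and only if $X'\sim_kXh$ for some $h\in P$.

{\rm (4)} If $h\in\gamma_kP$, then $Xh\sim_kX$.}

\hd{Proof.} Part (1) is the existence and uniqueness of regular neighborhoods, taken with their decompositions into balls and handles. By \cite[Theorem 3.17]{H}, a surgery as above is a sequence of $C_k$-moves on whichever spine of $N$ we use. For $k\geq2$ it preserves linking numbers, and hence framing numbers. This gives (2), and together with (1) it gives (3). In (4), $Xh$ is obtained by inserting at each vertex a pure braid in the $k$-th term of the lower central series. Such braids are $C_k$-equivalent to the trivial braid by \cite[Theorem 5.4]{H}. $\Box$

\medskip
An {\it elementary move} on an element of $\E$ is a crossing change between handles or a full twist of one handle, performed in a ball. A function $u$ from $\E$ to an abelian group has {\it order} $\leq m$ if its alternating sum over any $m+1$ elementary moves in disjoint balls is zero. A function of negative order is zero. Since twists of handles are realized by $P$, the Vassiliev invariants of order $\leq m$ of spatial embeddings of $G$ are exactly the $P$-invariant functions of order $\leq m$. For $h\in P$ put
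\[ \Delta_hu(X)=u(Xh)-u(X). \]

\hd{Lemma 2.2.} {\em {\rm (1)} It suffices to test the order on the handles outside the spanning tree. The framing numbers have order $\leq1$, and Vassiliev invariants of string links of order $\leq m$ have order $\leq m$ on $\E$. Conversely, a function of order $\leq m$ restricts to such an invariant once the framing numbers are fixed. In particular it is constant on $\sim_{m+1}$-classes.

{\rm (2)} The product of a $\Z$-valued function of order $\leq a$ and a function of order $\leq b$ has order $\leq a+b$. If $\nu$ is $\Z$-valued of order $\leq a$, then $\binom{\nu}{s}$ has order $\leq sa$.

{\rm (3)} If $u$ has order $\leq m$ and $h\in\gamma_dP$, then $\Delta_hu$ has order $\leq m-d$.}

\hd{Proof.} (1) Suppose that in each of $m+1$ disjoint balls we perform a sequence of elementary moves. By telescoping in each ball, the resulting alternating sum is a sum of alternating sums for single elementary moves. When $X(B)$ is shrunk to a small ball, each handle of the spanning tree turns into a bundle of parallel strands of the string link. An elementary move involving such bundles is a sequence of elementary moves on single strands, inside the same ball. A crossing change that keeps the framing numbers is also such a sequence. All the assertions follow.

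(2) The first assertion is the Leibniz rule for finite differences. The second follows from it over $\Q$, and hence over $\Z$.

(3) The group $P$ is generated by boundary twists and the standard pure braid generators. Each of these acts by one elementary move, which can be made so close to a vertex that it misses any given moves. So $\Delta_h$ lowers the order when $h$ is a generator. Hence $P$ preserves the order filtration, and the augmentation ideal $I$ of $\Z[P]$ lowers it by one. Finally, $h-1\in I^d$ for $h\in\gamma_dP$. $\Box$

\medskip
We next compute the action of $P$ on Milnor invariants. Regard $H_1(G;\Z)$ as the group of flows on $G$, and put $V=H^1(G;\Z)$. For an end $e$ at $v$, let $x_e\in V$ measure the flow leaving $v$ through $e$. Alexander duality identifies $V$ with the first homology of the exterior of $X(N)$. We orient $\partial_e$ so that it represents $x_e$. The group $V_v=H_1(S_v;\Z)$ is generated by these circles, also written $x_e$, with the single relation $\sum x_e=0$.

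Choose a base point on one boundary circle of $S_v$ and arcs $\alpha_e$ from it to all the circles $\partial_e$. For $h\in\gamma_dP_v$ we have $h(\alpha_e)\simeq w_e\alpha_e$ with $w_e\in\gamma_d\pi_1(S_v)$. Taking the classes of the $w_e$ in the degree $d$ part of the free Lie ring on $V_v$, we obtain the Milnor homomorphism
\[ \tau_v:\gamma_dP_v/\gamma_{d+1}P_v\to V_v\otimes{\rm Lie}_d(V_v)\subset V_v^{\otimes(d+1)},\qquad \tau_v(h)=\sum_e x_e\otimes w_e. \]
We recall that $\tau_v$ is {\it split injective}. For $d=1$ it is, up to sign, the linking matrix of a framed braid. It is then an isomorphism onto the symmetric tensors, and it sends the twist about $\partial_e$ to $\pm x_e\otimes x_e$, with a sign independent of $v$ and $e$. For $d\geq2$, number the strands $1,\dots,n$. The source of $\tau_v$ is then $\bigoplus_j{\rm Lie}_d(x_1,\dots,x_{j-1})$ by \cite{FR}, and the $j$-th component is recovered, up to sign, from $w_j$ by setting $x_j=\dots=x_n=0$.

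Let $m_i,\ell_i\in\pi_1(\partial N)$ $(i=1,\dots,g)$ be the meridians and framed longitudes of the string link, and let $x_1,\dots,x_g$ now denote the basis of $V$ given by the $m_i$. Let $\pi$ be the fundamental group of the exterior of $X(N)$. Each quotient $\pi/\gamma_{d+1}\pi$ is free nilpotent on the images of the $m_i$. Put
\[ \mu_d(X)=\sum_i x_i\otimes(\mbox{degree $d$ part of the Magnus expansion of $X_*\ell_i$})\in V^{\otimes(d+1)}. \]
Milnor invariants of length $d+1$ have order $\leq d$ \cite{BN2}, \cite{Lin}. A framed longitude is a power of the meridian times the usual longitude, so $\mu_d$ has order $\leq d$ by Lemma 2.2(2).

\hd{Lemma 2.3.} {\em Let $h\in\gamma_dP$ be represented by $(h_v)\in\prod_v\gamma_dP_v$. Then $\mu_i(Xh)=\mu_i(X)$ for $i<d$, and
\[ \mu_d(Xh)-\mu_d(X)=\sum_v\tau_v(h_v)\quad\mbox{in }V^{\otimes(d+1)}. \]}

\hd{Proof.} A path in $S_v$ from $\partial_a$ to $\partial_b$ can be written $\alpha_a^{-1}y\alpha_b$ with $y\in\pi_1(S_v)$. The map $h_v$ conjugates each generator of $\pi_1(S_v)$ by one of the $w_e$, so it fixes $y$ modulo $\gamma_{d+1}$. Moreover the $w_e$ are central in $\pi/\gamma_{d+1}\pi$. Thus for every loop $c$ on $\partial N$,
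\[ X_*h_*(c)\equiv X_*(c)\prod_{v}\prod_{e\ {\rm at}\ v}w_e^{\,x_e(c)}\pmod{\gamma_{d+1}\pi}, \]
where $x_e(c)$ is evaluated on the class of $c$ in $H_1(N)=H_1(G)$. The meridians are null-homologous in $N$, so they do not change. The assertion now follows by taking $c=\ell_i$, because $x_e=\sum_ix_e(\ell_i)x_i$. $\Box$

\medskip
In particular, we have a homomorphism $\tau=\sum_v\tau_v$ from $L_d=\gamma_dP/\gamma_{d+1}P$ to $V^{\otimes(d+1)}$.

\sect{3. Flows on 3-connected graphs and normal forms}

Let $G$ be 3-connected and let $K$ be a field. Put $Z=H_1(G;K)$. Let $Z_v$ be the space of {\it local flows} at $v$, that is, of $K$-valued functions with sum zero on the edges at $v$. It is dual to $V_v\otimes K$. For edges $a,b$ at $v$, let $[ab]\in Z_v$ be the unit flow that enters through $a$ and leaves through $b$. Since $G-v$ is connected, the restriction $Z\to Z_v$ is surjective.

A {\it relation of degree $m$} is a family of $m$-linear forms $T_v$ on the spaces $Z_v$ such that
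\[ \sum_vT_v(p_1,\dots,p_m)=0\quad\mbox{for all }p_1,\dots,p_m\in Z. \]
We call $T_v$ {\it diagonal} if $T_v=\sum_ec_{v,e}\,x_e^{\otimes m}$, the sum being over the edges at $v$. For $m\geq2$ the coefficients are unique, because for distinct edges $a,b,c$ at $v$,
\begin{equation}
c_{v,a}=T_v([ba],[ca],\dots,[ca]). \tag{3.1}
\end{equation}

\hd{Lemma 3.1.} {\em Let $(T_v)$ be a relation of degree $m$.

{\rm (1)} If $m=2$ and all $T_v$ are symmetric, then all $T_v$ are diagonal, and $c_{v,e}+c_{w,e}=0$ for every edge $e=vw$.

{\rm (2)} If $m=2$ and $T_w=0$ for some vertex $w$, then all $T_v$ are symmetric.

{\rm (3)} If $m\geq3$, then all $T_v$ are diagonal.}

\hd{Proof.} (1) Let $a,b,c,d$ be distinct edges at $v$. The graph $G-v$ is 2-connected. By Menger's theorem it contains two disjoint paths from the other ends of $a,b$ to the other ends of $c,d$. They close up to two cycles that meet only in $v$. Evaluating the relation on these cycles gives $T_v([ac],[db])=0$ or $T_v([ad],[bc])=0$. We may permute the four edges, so at least two of the three numbers
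\[ T_v([ab],[cd]),\qquad T_v([ac],[db]),\qquad T_v([ad],[bc]) \]
vanish. Their sum is zero because $T_v$ is symmetric. Hence all three vanish.

It follows that $T_v([ba],[ca])$ is independent of the choice of distinct $b,c\neq a$. Call it $c_{v,a}$. From $[ba]=[ca]+[bc]$ we get $T_v([ba],[ba])=c_{v,a}+c_{v,b}$. For fixed $a$ the flows $[ba]$ form a basis of $Z_v$, so $T_v=\sum_ec_{v,e}\,x_e\otimes x_e$.

For an edge $e=vw$, the graph $G-e$ contains two internally disjoint paths from $v$ to $w$. With $e$ they form two cycles that meet exactly in $e$. Evaluating on these gives $c_{v,e}+c_{w,e}=0$.

(2) The alternating forms $\omega_v(p,q)=T_v(p,q)-T_v(q,p)$ also form a relation. Suppose that $\omega_w=0$, and let $a=vw$ be an edge. Let $b,c$ be two other edges at $v$. In $G-v$ there are paths from their other ends to $w$ that meet only in $w$. We obtain two cycles that meet exactly in $a$, so $\omega_v([ab],[ac])=0$. Thus $\omega_v=0$. As $G$ is connected, all the $\omega_v$ vanish.

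(3) Fix $v$. Call two edges $a,b$ at $v$ {\it close} if their other ends are joined by a path in $G-v$ that contains no further neighbor of $v$. Cutting paths at the neighbors of $v$, we see that the flows $[ab]$ of close pairs span $Z_v$. For an edge $e=vw$, the graph $G-v-w$ is connected. So the same argument shows that the close pairs not containing $e$ span the kernel of $x_e$ in $Z_v$.

Let $p$ be the cycle formed by a close pair $a,b$ and such a path. Substitute flows $p_3,\dots,p_m$, one of them equal to $p$, into the last $m-2$ arguments of the relation. The result is a relation of degree two. It vanishes at every vertex not on $p$, and in particular at the other end of each edge $e\neq a,b$ at $v$. There is at least one such edge. By (2) and (1), the component at $v$ is diagonal, and its coefficient at each $e\neq a,b$ is zero.

By linearity, for all local flows $p_3,\dots,p_m$ we have
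\[ T_v(\,\cdot\,,\,\cdot\,,p_3,\dots,p_m)=\sum_ec_e(p_3,\dots,p_m)\,x_e\otimes x_e. \]
Here $c_e$ is multilinear by (3.1), and it vanishes as soon as one argument lies in the kernel of $x_e$. Therefore $c_e$ is a multiple of $x_e^{\otimes(m-2)}$. $\Box$

\hd{Proposition 3.2.} {\em If $G$ is the $\theta$-curve or is 3-connected, then for every $d\geq1$ the map $\tau:L_d\to V^{\otimes(d+1)}$ is split injective.}

\hd{Proof.} For the $\theta$-curve, $P$ is abelian and is generated by the twists of the three edges. Their images $\pm x_1^{\otimes2}$, $\pm x_2^{\otimes2}$, $\pm(x_1+x_2)^{\otimes2}$ form a basis of a direct summand of $V^{\otimes 2}$.

Let $G$ be 3-connected. Since $L_d$ is finitely generated, it suffices to prove that $\tau\otimes K$ is injective for every field $K$. Represent an element of the kernel by a family $y_v\in(\gamma_dP_v/\gamma_{d+1}P_v)\otimes K$. The forms $T_v=\tau_v(y_v)$ are a relation of degree $d+1$.

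If $d\geq2$, they are diagonal by Lemma 3.1(3). A Lie element of degree at least two vanishes when all its arguments are equal, so $T_v(p,q,\dots,q)=0$ for all $p,q$. By (3.1), $T_v=0$. As $\tau_v$ is split injective, $y_v=0$.

If $d=1$, the $T_v$ are symmetric. By Lemma 3.1(1) and the injectivity of $\tau_v\otimes K$, the family $(y_v)$ is a linear combination of differences of the two boundary twists of an edge. These differences are zero in $L_1$. $\Box$

\hd{Proof of Theorem 1.1.} For each $d\leq k-1$ choose elements of $\gamma_dP$ that lift a basis of $L_d$. List all of them as $h_1,\dots,h_r$, with degrees $d_1\leq\dots\leq d_r$. By Proposition 3.2 and Lemma 2.3, there are functions $\nu_i:\E\to\Z$, each an integral linear form in $\mu_{d_i}$, with the following property. If $h\in\gamma_dP$, then $\nu_i(Xh)=\nu_i(X)$ whenever $d_i<d$, and the differences $\nu_i(Xh)-\nu_i(X)$ with $d_i=d$ are the coordinates of $h$ in $L_d$. The function $\nu_i$ has order $\leq d_i\leq k-1$.

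Call $X$ {\it normal} if all $\nu_i(X)$ are zero. Put
\[ R_i(X)=Xh_i^{-\nu_i(X)},\qquad R=R_r\circ\dots\circ R_1. \]
The map $R_i$ makes $\nu_i$ zero and leaves $\nu_1,\dots,\nu_{i-1}$ unchanged. So $R(X)$ is a normal element of the orbit of $X$, and $R$ fixes normal elements. If both $X$ and $Xh$ are normal, induction on $d$ shows that $h\in\gamma_kP$. Lemma 2.1(4) then gives
\begin{equation}
R(Xh)\sim_kR(X)\quad\mbox{for all }X\in\E,\ h\in P. \tag{3.2}
\end{equation}
Also $R$ preserves $\sim_k$, because the $\nu_i$ are constant on $\sim_k$-classes. By Lemma 2.1(3), $R$ therefore induces a bijection from the $C_k$-equivalence classes of embeddings of $G$ to the normal elements of $\E/\!\sim_k\ =\Gamma_k(g)\times\Z^g$.

We claim that composition with $R$ does not raise the order. Let $u$ have order $\leq m$ and values in any abelian group. By Lemma 2.2(3), $\Delta_{h_i}^su$ has order $\leq m-sd_i$. Hence the binomial expansion
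\[ u(R_i(X))=\sum_{s\geq0}\binom{-\nu_i(X)}{s}\,\Delta_{h_i}^su(X) \]
is a finite sum, and by Lemma 2.2(2) each term has order $\leq m$. This proves the claim.

If $m\leq k-1$, then $u\circ R$ is $P$-invariant by (3.2). It is thus a Vassiliev invariant of order $\leq m$ of spatial embeddings of $G$, and it agrees with $u$ on normal elements. Consequently, for normal $X,X'$ and any abelian group $A$, the spatial graphs $X|_G$ and $X'|_G$ have the same $A$-valued Vassiliev invariants of order $\leq k-1$ if and only if $X$ and $X'$ agree on all $A$-valued functions of order $\leq k-1$.

By Lemma 2.2(1) and (M), this holds for $A=\Q$ exactly when the framing numbers agree and the string links differ by an element of $T_k(g)$. It holds for all $A$ exactly when the framing numbers agree and the string links differ by an element of $D_k(g)$. Finally, multiplication by an element of $T_k(g)$ preserves normality, since it does not change the $\nu_i$. So the two sets of classes in the theorem are in bijection with a coset of $T_k(g)$ and a coset of $D_k(g)$, respectively. $\Box$

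\sect{4. Twists along spheres}

The examples for Theorem 1.2 come from an element of $P$ that fixes one point of $\E$ but moves points close to it.

\hd{Lemma 4.1.} {\em Let $k\geq4$ and $\kappa\in P$. Suppose that $X_0\kappa=X_0$ and $Y\sim_{k-2}X_0$.

{\rm (1)} $u(Y\kappa)=u(Y)$ for every function $u$ of order $\leq k-2$.

{\rm (2)} There are $X_1,X_2,\dots\in\E$ such that every function $u$ of order $\leq2k-4$ satisfies
\[ u(X_n)=u(X_0)+n\,\bigl(u(Y\kappa)-u(Y)\bigr). \]}

\hd{Proof.} (1) The function $\Delta_\kappa u$ has order $\leq k-3$, so $\Delta_\kappa u(Y)=\Delta_\kappa u(X_0)=0$.

(2) By (1), $Y$ and $Y\kappa$ have the same framing numbers. Since $\Gamma_{2k-3}(g)$ is a group, there is a string link $\delta$ with $Y*\delta\sim_{2k-3}Y\kappa$. By (1) again, $\delta\in D_{k-1}(g)$. Put $X_n=X_0*\delta^n$.

For $u$ of order $\leq m$, put $u'(X)=u(X*\delta)-u(X)$. We claim that $u'$ has order $\leq m-k+1$. If $m\leq k-2$, then $u'=0$ because $\delta\in D_{k-1}(g)$. Otherwise, take $m-k+2$ elementary moves on the string link $X$. The corresponding alternating sum of $u(X*\sigma)$ is a Vassiliev invariant of $\sigma$ of order $\leq k-2$. It has the same value at $\delta$ as at the trivial string link, which proves the claim.

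Now let $m=2k-4$. Then $u'$ has order $\leq k-3$. The claim, applied to $u'$, gives $u'(X_n)=u'(X_0)$ for all $n$. Moreover $u'(X_0)=u'(Y)=u(Y\kappa)-u(Y)$. Summing over $n$ gives (2). $\Box$

\hd{Lemma 4.2.} {\em Suppose that $G$ is neither the $\theta$-curve nor 3-connected. Then $G$ is the union of two connected subgraphs $G_1,G_2$ without common edges, each containing a cycle, such that one of the following holds.

{\rm (a)} $G$ has a cut point, and $G_1\cap G_2$ is one vertex $v$.

{\rm (b)} $G$ has no cut point, and $G_1\cap G_2$ consists of two vertices $v,w$.}

\hd{Proof.} If $G$ has a cut point, it has one that is a vertex $v$, and we split $G$ there. Neither part is a tree, since only $v$ could be a leaf of it.

Suppose that $G$ has no cut point. Then it has no loops. If it has two parallel edges, let $G_1$ consist of these and let $G_2$ be the rest. If $G$ is simple, it has a separating pair of vertices $v,w$. In that case let $G_1$ be one component of $G-v-w$ together with its edges to $v$ and $w$, and let $G_2$ be the rest. In both cases the two parts are connected. When $G$ has only two vertices, it has at least four edges, so $G_2$ contains a cycle. Otherwise, each part other than a pair of parallel edges contains a vertex of valence at least three and has at most two leaves, so it is not a tree. $\Box$

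\medskip
We need some standard facts on Jacobi diagrams on unframed string links, with rational coefficients. Write $W_u$ for the weight system of an invariant $u$. A {\it bubble} is a circle inserted into an edge of a diagram. It raises the degree by one.

\begin{quote}
(W1) If a linear combination $D$ of connected diagrams of degree $j\geq2$ is nonzero modulo the STU relation, then $W_u(D)\neq0$ for some $\Q$-valued invariant $u$ of order $\leq j$. This follows from the Kontsevich integral and deframing \cite{BN1}, \cite{HM}.

(W2) Given a string link and a connected diagram $D$ of degree $j\geq2$, there are disjoint simple tree claspers of degree $j$ whose surgery changes every $\Q$-valued invariant $u$ of order $\leq j$ by $W_u(D)$ \cite[Section 8.2]{H}.

(W3) The weight systems of Milnor invariants vanish on connected diagrams that contain a cycle \cite{HM}.
\end{quote}

\noindent
We also use the evaluation of diagrams on $n$ strands in $U(sl_2)^{\otimes n}$ \cite{BN1}. Under it, a bubble acts as a nonzero scalar.

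\hd{Proof of Theorem 1.2.} Take $G_1,G_2$ as in Lemma 4.2, and cycles $C_i\subset G_i$.

\medskip
{\it Step 1: a minor.} In case (a), let $G'$ be the union of $C_1$, $C_2$ and a path joining them through $v$. Choose an edge $e_i$ of $C_i$ $(i=1,2)$.

In case (b), Menger's theorem gives two disjoint paths from $\{v,w\}$ to $C_i$, and they lie in $G_i$. Let $G'$ be the union of $C_1$, $C_2$ and these four paths. The paths cut each $C_i$ into two arcs. Choose an edge in each arc, say $e_1,e_2\subset C_1$ and $e_3,e_4\subset C_2$. In both cases a path may consist of a single vertex.

Contract all edges of $G'$ except the chosen ones. The result $\bar G$ is a bouquet of two loops in case (a), and is $\theta_4$ in case (b). The balls and handles of $G'$ form a handlebody in $N$, which we take as the thickening of $\bar G$. Restriction to it defines a map $\phi:\E(G)\to\E(\bar G)$. This map preserves $\sim_k$. Composition with $\phi$ does not raise the order of a function, by the telescoping argument of Lemma 2.2(1). An element $h\in P(G)$ is supported in the vertex balls, so there is an $\bar h\in P(\bar G)$ with $\phi(Xh)=\phi(X)\bar h$ for all $X$.

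\medskip
{\it Step 2: a fixed point.} Embed $G$ so that a sphere $S$ meets it exactly in $G_1\cap G_2$, with $G_1$ and $G_2$ on opposite sides. Do this so that $G'$ lies in a second sphere, which crosses $S$ in a circle. Let $X_0$ be a thickening of this embedding.

Consider the homeomorphism of $S^3$ supported in a thin collar $S\times[0,1]$ that rotates $S\times\{t\}$ through $2\pi t$, about an axis through $G_1\cap G_2$. We may assume that it preserves $X_0(N)$. There it induces an element $\kappa\in P$. In case (a), $\kappa$ is the twist along a curve in $S_v$ that separates the ends of $G_1$ from those of $G_2$. In case (b), it is the product of two opposite twists along such curves in $S_v$ and $S_w$. An orientation preserving homeomorphism of $S^3$ is isotopic to the identity, so $X_0\kappa=X_0$.

Identify $\E(\bar G)$ with framed string links so that $\phi(X_0)$ is trivial as an unframed string link and the $i$-th strand is $e_i$.

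In case (a) there are two strands. The element $\bar\kappa$ is a full twist of the two ends of the second strand. On unframed string links, this is one crossing change between these two ends.

In case (b) we use $e_4$ as the spanning tree, and we place the two vertices at the bottom and the top of the cylinder. There are three strands, and $P(\bar G)$ acts by multiplication by framed pure braids on the left and on the right. The element $\bar\kappa$ acts as conjugation by a full twist of the first two strands.

\medskip
{\it Step 3: the embeddings.} We define a connected diagram $D'$ of degree $k-2$.

In case (a), start from a wheel with four legs, three on the first strand and one on the second. Insert $k-6$ bubbles into the last leg. In case (b), start from a chord between the first and third strands and insert $k-3$ bubbles.

Realize $D'$ by claspers for $\phi(X_0)$ as in (W2), and move them off the rest of $X_0(N)$ by general position. Surgery along them gives $Y\sim_{k-2}X_0$. Let $X_n$ be as in Lemma 4.1, and put $f_n=X_n|_G$. A Vassiliev invariant of spatial graphs takes the same value on $Y\kappa$ and $Y$. So if its order is $\leq2k-4$, it is constant on the $f_n$.

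It remains to show that the $f_n$ are pairwise $C_k$-inequivalent. For a $\Q$-valued function $u$ of order $\leq k-1$ on $\E(\bar G)$, put
\[ \lambda(u)=u(\phi(Y\kappa))-u(\phi(Y))=\Delta_{\bar\kappa}u(\phi(Y))-\Delta_{\bar\kappa}u(\phi(X_0)). \]
By Lemma 4.1(1), $\lambda$ vanishes on functions of order $\leq k-2$. If $u$ is an invariant of unframed string links, then (W2) gives
\begin{equation}
\lambda(u)=W_{\Delta_{\bar\kappa}u}(D'). \tag{4.1}
\end{equation}

Suppose that $f_n$ and $f_m$ are $C_k$-equivalent. Then $X_n\sim_kX_mh$ for some $h\in P$, and so $u(\phi(X_n))=u(\phi(X_m)\bar h)$. The function $\bar X\mapsto u(\bar X\bar h)$ differs from $u$ by a function of order $\leq k-2$, so it has the same value of $\lambda$. Applying Lemma 4.1(2) to both sides, we obtain
\begin{equation}
u(\phi(X_0)\bar h)-u(\phi(X_0))=(n-m)\,\lambda(u) \tag{4.2}
\end{equation}
for every $u$ of order $\leq k-1$. We now find a $u$ for which the left side is zero and $\lambda(u)\neq0$.

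\medskip
{\it Step 4: case} (a). The weight system of $\Delta_{\bar\kappa}u$ is obtained from that of $u$, up to sign, by adding a chord between the two ends of the second strand. In $D'$ this chord straddles a single leg. Let $D$ be $D'$ with one more bubble on that leg. Isolated chords have weight zero, so (4.1) and the STU relation give $\lambda(u)=\pm\frac12W_u(D)$.

Let $\rho$ be the rotation of the cylinder through $\pi$ that exchanges the two strands. The $sl_2$-value of $D$ lies in $U(sl_2)\otimes sl_2$. Its symbol of degree three in the first factor is a nonzero multiple of ${\rm tr}(({\rm ad}\,x)^3\,{\rm ad}\,y)$. This is in turn a nonzero multiple of $\langle x,x\rangle\langle x,y\rangle$, where $\langle\ ,\ \rangle$ is the Killing form. On the other hand, the value of $\rho D$ lies in $sl_2\otimes U(sl_2)$. Hence $D\neq\rho D$. By (W1) there is an invariant $u_0$ of order $\leq k-1$ with $W_{u_0}(D-\rho D)\neq0$. Thus $u=u_0-u_0\circ\rho$ has $\lambda(u)\neq0$.

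The tangles $\phi(X_0)$ and $\phi(X_0)\bar h$ are rational tangles. They are invariant under $\rho$, because $\rho$ preserves the trivial tangle and commutes with the mapping classes of the four-punctured sphere. So $u$ vanishes on both, and (4.2) gives $n=m$.

\medskip
{\it Step 5: case} (b). Let $t_{ij}$ be the chord between the $i$-th and $j$-th strands. By (4.1), $\lambda(u)=\pm W_u(D)$, where $D=t_{12}D'-D't_{12}$. By the STU relation $D$ is a connected diagram, and it contains a cycle because $k\geq4$. Its $sl_2$-value is a nonzero multiple of that of $[t_{12},t_{13}]$, which is not zero. By (W1), some invariant $u$ of order $\leq k-1$ has $\lambda(u)\neq0$.

By (W3), $\lambda$ vanishes on all Milnor invariants of length $\leq k$. So (4.2) shows that these invariants vanish on the pure braid $\phi(X_0)\bar h$. The Milnor homomorphisms of the pure braid group are injective, as recalled in Section 2. Hence this braid, without its framing, lies in the $k$-th term of the lower central series. It is therefore $C_k$-equivalent to the trivial braid, and the left side of (4.2) is zero for our $u$. Again $n=m$, and the proof is complete. $\Box$

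\begin{thebibliography}{99}
\footnotesize

\bibitem{BN1} D. Bar-Natan: On the Vassiliev knot invariants, {\it Topology}, 34, 423--472, 1995.

\bibitem{BN2} D. Bar-Natan: Vassiliev homotopy string link invariants, {\it J. Knot Theory Ramifications}, 4, 13--32, 1995.

\bibitem{FR} M. Falk and R. Randell: The lower central series of a fiber-type arrangement, {\it Invent. Math.}, 82, 77--88, 1985.

\bibitem{G} M. Goussarov: Variations of knotted graphs. The geometric technique of $n$-equivalence, {\it St. Petersburg Math. J.}, 12, 569--604, 2001.

\bibitem{HL} N. Habegger and X.-S. Lin: The classification of links up to link-homotopy, {\it J. Amer. Math. Soc.}, 3, 389--419, 1990.

\bibitem{HM} N. Habegger and G. Masbaum: The Kontsevich integral and Milnor's invariants, {\it Topology}, 39, 1253--1289, 2000.

\bibitem{H} K. Habiro: Claspers and finite type invariants of links, {\it Geom. Topol.}, 4, 1--83, 2000.

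\bibitem{KSWZ} L. Kauffman, J. Simon, K. Wolcott and P. Zhao: Invariants of theta-curves and other graphs in 3-space, {\it Topology Appl.}, 49, 193--216, 1993.

\bibitem{KP} K. H. Ko and H. W. Park: Characteristics of graph braid groups, {\it Discrete Comput. Geom.}, 48, 915--963, 2012.

\bibitem{Le} J. Levine: Pure braids, a new subgroup of the mapping class group and finite-type invariants of 3-manifolds, {\it Contemp. Math.}, 231, 137--157, 1999.

\bibitem{Lin} X.-S. Lin: Power series expansions and invariants of links, Geometric Topology (Athens, GA, 1993), Amer. Math. Soc., 184--202, 1997.

\bibitem{Ma} G. Massuyeau: Finite-type invariants of 3-manifolds and the dimension subgroup problem, {\it J. London Math. Soc.}, 75, 791--811, 2007.

\bibitem{MY} J.-B. Meilhan and A. Yasuhara: Characterization of finite type string link invariants of degree $<5$, {\it Math. Proc. Cambridge Philos. Soc.}, 148, 439--472, 2010.

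\bibitem{MT} T. Motohashi and K. Taniyama: Delta unknotting operation and vertex homotopy of graphs in ${\mathbb R}^3$, Proceedings of Knots 96, World Scientific, 185--200, 1997.

\bibitem{SSY} T. Soma, H. Sugai and A. Yasuhara: Disk/band surfaces of spatial graphs, {\it Tokyo J. Math.}, 20, 1--11, 1997.

\bibitem{St} T. Stanford: Finite-type invariants of knots, links and graphs, {\it Topology}, 35, 1027--1050, 1996.

\bibitem{TY1} K. Taniyama and A. Yasuhara: Clasp-pass moves on knots, links and spatial graphs, {\it Topology Appl.}, 122, 501--529, 2002.

\bibitem{TY2} K. Taniyama and A. Yasuhara: Local moves on spatial graphs and finite type invariants, {\it Pacific J. Math.}, 211, 183--200, 2003.

\bibitem{Y} A. Yasuhara: $C_k$-moves on spatial theta-curves and Vassiliev invariants, arXiv:math/0104177, 2001.

\end{thebibliography}
\end{document}
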